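\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\Pb}{\bar{\Phi}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FWER}{\mathrm{FWER}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}

\title{Strong control of the familywise error rate in adaptive enrichment trials with threshold selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An enrichment trial with threshold selection retains each subgroup whose interim statistic exceeds a constant $\zeta$ and tests the treatment effect in the retained population. Its boundaries are computed under the global null hypothesis, and existing proofs that this protects the familywise error rate restrict the signs of the treatment effects. In this work, we remove the restriction for event-driven trials with two subgroups. If $\zeta\geq0$ and neither $\zeta$ nor the first futility boundary exceeds a constant $z_*\approx1.16$, the global null is least favourable among all treatment effects. This holds for every prevalence, number of analyses and efficacy boundary, and the constant $z_*$ is best possible. We also give the exact worst-case error for negative $\zeta$, and we show that the upper bound on $\zeta$ is unnecessary when events and information are proportional to prevalence and futility stopping is non-binding. With three subgroups, the conclusion fails for some designs at every $\zeta\geq0$.
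\end{abstract}

\section{Introduction}
Adaptive enrichment allows a trial to stop recruiting from subgroups which do not appear to benefit from treatment. The hypothesis that is finally tested then depends on the data, so a confirmatory trial must bound the familywise error rate (FWER) for all values of the subgroup effects. Closed testing with combination tests achieves this for any selection rule \citep{brannath2009}. An alternative is to fix the rule in advance, use the ordinary cumulative test statistics and calibrate the boundaries under the global null. It must then be shown that no other configuration gives a larger error.

\citet{magnusson2013} take the second approach with the threshold selection rule, and prove strong control assuming that no subgroup effect is negative. \citet{burdon2023} adapt the design to time-to-event trials with two subgroups. Their Theorem~1 assumes only that the effect $\theta_F$ in the full population is non-negative, and its proof builds on a monotonicity argument of \citet{magirr2012}. This is the closest result to ours. For other selection rules, \citet{rosenblum2011} establish strong control by numerical maximisation, and \citet{stallard2023} considers nested subgroups defined by a continuous biomarker. \citet{luschei2025} show that effects of opposite sign can inflate the FWER in single-stage trials, through the randomness of the subgroup sample sizes.

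We determine when the assumption on $\theta_F$ can be dropped. Our main result gives strong control over the whole parameter plane, and it identifies exactly the non-negative thresholds and futility boundaries for which this holds in every event-driven design. Outside that range we give counterexamples with $\theta_F=0$, so the earlier theorem also needs a restriction on the design. Finally, we show that the result does not extend to three subgroups.

\section{Motivating example}
\label{sec:example}
\citet{burdon2023} consider a trial in metastatic breast cancer with subgroups defined by HER2 status. They use $\zeta=0.754$, first-stage information $9.08$ in the subgroup expected to benefit, an effect of magnitude $0.5$ and Type~2 error $\beta=0.1$. The interim statistic in that subgroup has mean $0.5\sqrt{9.08}=1.507$ under the alternative. A first futility boundary $a_1\geq\zeta$ therefore spends Type~2 error
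\[
\Phi(\zeta)\{\Phi(a_1-1.507)-\Phi(\zeta-1.507)\}.
\]
This equals $0.107$ at $a_1=1.16$, so every way of spending $\beta$ gives $a_1<1.16$. Theorem~\ref{thm:main} below applies to all of these designs.

The earlier theorem does not cover a treatment which harms both subgroups, or one whose harm in one subgroup outweighs its benefit in the other. The list of cases in its proof also omits non-zero effects which cancel exactly. In these configurations a pathwise comparison with the global null is not available, because changing an effect changes which statistic is tested.

\section{Adaptive enrichment with two subgroups}
\subsection{Subgroup set-up and notation}
We follow the set-up of \citet{burdon2023}. Disjoint subgroups $S_1$ and $S_2$ have prevalences $\lambda_1=\lambda$ and $\lambda_2=1-\lambda$, where $0<\lambda<1$, and effects $\bT=(\theta_1,\theta_2)$. The full population $F$ has effect $\theta_F=\lambda_1\theta_1+\lambda_2\theta_2$. The hypotheses are $H_{0,w}:\theta_w\leq0$ for $w=1,2,F$, and the global null $H_G$ is $\bT=(0,0)$.

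There are $K\geq2$ analyses. Let $Z_w^{(k)}$ be the standardised statistic at analysis $k$ if population $w$ is followed, and let $\I_w^{(k)}$ be its information level, which is fixed and strictly increasing in $k$. The first-stage statistics $X_j=Z_j^{(1)}$, $j=1,2$, are independent $N(\mu_j,1)$ variables with $\mu_j=\theta_j(\I_j^{(1)})^{1/2}$. In the full population, $1/\I_F^{(1)}=\lambda_1^2/\I_1^{(1)}+\lambda_2^2/\I_2^{(1)}$ and
\[
Z_F^{(1)}=v_1X_1+v_2X_2,\qquad v_j=\lambda_j(\I_F^{(1)}/\I_j^{(1)})^{1/2},\qquad v_1^2+v_2^2=1.
\]
Thus $\theta_F$ has the sign of $v_1\mu_1+v_2\mu_2$.

\subsection{The threshold selection rule}
Subgroup $j$ is retained if $X_j>\zeta$. The selected population $W$ is $F$ if both subgroups are retained and $j$ if only subgroup $j$ is retained. Otherwise the trial stops. Only $H_{0,W}$ is tested, using boundaries $a_k\leq b_k$ with $a_K=b_K$. At analysis $k$, the trial stops and rejects if $Z_W^{(k)}>b_k$, stops for futility if $Z_W^{(k)}\leq a_k$, and otherwise continues. We allow $a_k=-\infty$ and $b_k=\infty$ for $k<K$.

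The later statistics follow the canonical joint distribution \citep{jennison2000}. That is, given the first-stage data and $W=w$, the scores $Z_w^{(k)}(\I_w^{(k)})^{1/2}$ have independent normal increments with means $\theta_w(\I_w^{(k)}-\I_w^{(k-1)})$ and variances $\I_w^{(k)}-\I_w^{(k-1)}$.

\subsection{Events based analyses}
Write $\rho_w=(\I_w^{(1)}/\I_w^{(2)})^{1/2}$. Suppose that information in each population is proportional to its number of events, and that analysis $k\geq2$ takes place after $d^{(k)}$ events in the selected population. If $d_w^{(1)}$ is the number of events at the first analysis, then $\rho_w^2=d_w^{(1)}/d^{(2)}$. Since $d_F^{(1)}=d_1^{(1)}+d_2^{(1)}$, the following condition holds however the events are divided between the subgroups.

\begin{condition}
\label{cond}
For $k\geq2$, the ratio $\I_w^{(k)}/\I_w^{(2)}$ does not depend on $w$. Further,
\[
\max(\rho_1,\rho_2)\leq\rho_F\qquad\text{and}\qquad\rho_1^2+\rho_2^2\geq\rho_F^2.
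\]
\end{condition}

Condition~\ref{cond} concerns only the design. It also holds for two-stage trials in which first-stage information is proportional to prevalence and a fixed amount of information is added to whichever population is selected.

\section{Strong control of the FWER}
\subsection{Calculation of Type 1 error}
Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $\Pb=1-\Phi$, $q=\Phi(\zeta)$ and $p=1-q$. We write $\E[U;A]$ for the expectation of $U\mathbf{1}_A$, and $\epsilon_1,\epsilon_2$ for independent standard normal variables.

Let $c_w(x;\theta_w)$ be the probability of rejection given $W=w$ and $Z_w^{(1)}=x$. Raising the test statistics cannot undo a rejection, so $c_w$ is non-decreasing in both arguments. Put $c_w(x)=c_w(x;0)$ and
\[
r_j=\E[c_j(\epsilon_j);\,\epsilon_j>\zeta]\quad(j=1,2),\qquad
r_F=\E[c_F(v_1\epsilon_1+v_2\epsilon_2);\,\epsilon_1>\zeta,\ \epsilon_2>\zeta].
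\]
Here $r_j$ is the Type~1 error in subgroup $j$ when the other subgroup is never retained. The FWER under $H_G$ is
\[
\alpha_G=q(r_1+r_2)+r_F.
\]
Let $\FWER(\bT)$ be the probability of rejecting a true hypothesis under $\bT$. For any design, the search for the worst case reduces to a half-line.

\begin{proposition}
\label{prop}
Label the subgroups so that $v_1\leq v_2$. Then, with or without Condition~\ref{cond},
\[
\sup_{\bT\in\mathbb{R}^2}\FWER(\bT)=\max\Big\{\alpha_G,\ r_1,\ r_2,\ \sup_{\theta_1>0,\ \theta_F=0}\FWER(\bT)\Big\}.
\]
\end{proposition}
\begin{proof}See Section~\ref{sec:reduction} of the supplementary material.\end{proof}

\subsection{The least favourable configuration}
Let $\Psi(x,y;\rho)=\PP(X>x,Y>y)$ for a standard bivariate normal pair with correlation $\rho$. Define $z_*\approx1.160$ as the unique solution of
\[
\Pb(z)=2\Psi(z,z;1/\sqrt2).
\]

\begin{theorem}
\label{thm:main}
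Fix $\zeta\in\mathbb{R}$ and $a_1\in[-\infty,\infty)$.
\begin{enumerate}
\item[(a)] If $\max(\zeta,a_1)\leq z_*$, then every design satisfying Condition~\ref{cond} has
\begin{equation}
\label{eq:exact}
\sup_{\bT\in\mathbb{R}^2}\FWER(\bT)=\max\{\alpha_G,r_1,r_2\}.
\end{equation}
If also $\zeta\geq0$, then
\begin{equation}
\label{eq:strong}
\FWER(\bT)\leq\alpha_G\qquad\text{for all }\bT\in\mathbb{R}^2.
\end{equation}
\item[(b)] If $\max(\zeta,a_1)>z_*$, then there are a two-stage events based design and a configuration with $\theta_F=0$ such that $\FWER(\bT)>\max\{\alpha_G,r_1,r_2\}$.
\end{enumerate}
\end{theorem}
\begin{proof}See Sections~\ref{sec:positive} and~\ref{sec:negative} of the supplementary material.\end{proof}

For $\zeta\geq0$, the global null is therefore least favourable in every design satisfying Condition~\ref{cond} if and only if $\max(\zeta,a_1)\leq z_*$. The failure in part~(b) occurs at conventional levels. With $\zeta=0.754$ and $a_1=1.86$, the designs in the proof have limiting values $\alpha_G\approx0.0244$ and $\FWER(\bT)\approx0.0314$. For sufficiently negative $\zeta$, the terms $r_1$ and $r_2$ cannot be omitted from Equation~\eqref{eq:exact}, as we show in Section~\ref{sec:negative}.

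\subsection{Trials with proportional information}
When events and information are proportional to prevalence, we have $v_j^2=\lambda_j$ and $\rho_j=v_j\rho_F$. Arbitrarily large thresholds are then allowed.

\begin{theorem}
\label{thm:prop}
Suppose that Condition~\ref{cond} holds, that $\rho_j\geq v_j\rho_F$ for $j=1,2$, and that $a_1\leq\zeta$. Then Equation~\eqref{eq:exact} holds for every $\zeta\in\mathbb{R}$, and Equation~\eqref{eq:strong} holds for every $\zeta\geq0$. Without the assumption $a_1\leq\zeta$, the ratio $\sup_{\bT}\FWER(\bT)/\alpha_G$ is unbounded over such designs.
\end{theorem}
\begin{proof}See Sections~\ref{sec:positive} and~\ref{sec:negative} of the supplementary material.\end{proof}

Both theorems cover a non-binding first futility boundary. We calibrate with $a_1=-\infty$, and any additional stopping for futility only removes rejections.

\section{Trials with more than two subgroups}
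With $m$ subgroups, the rule selects $S=\{j:X_j>\zeta\}$ and tests the prevalence-weighted effect $\theta_S$ in their union. The first-stage statistic is
\[
Z_S^{(1)}=\sum_{j\in S}v_jX_j\Big/\Big(\sum_{j\in S}v_j^2\Big)^{1/2},\qquad v_j\propto\lambda_j/(\I_j^{(1)})^{1/2},
\]
and $\theta_S$ has the sign of $\sum_{j\in S}v_j\mu_j$. In an events based design, $\rho_S^2=\sum_{j\in S}d_j^{(1)}/d^{(2)}$. We again write $\alpha_G$ for the FWER when all effects are zero.

\begin{theorem}
\label{thm:many}
The following hold for two-stage events based designs with $a_1=-\infty$.
\begin{enumerate}
\item[(a)] For every $\zeta\geq0$ and $b_2\geq\zeta$, some design with three subgroups has $\sup_{\bT}\FWER(\bT)>\alpha_G$.
\item[(b)] There are designs with three subgroups and proportional information, and configurations with $\theta_F>0$, along which $\liminf\FWER(\bT)/\alpha_G\geq2$.
\item[(c)] Fix $\zeta\in\mathbb{R}$ and the Type~1 error $\alpha^{(1)}\in(0,1)$ spent under $H_G$ at the first analysis. There are designs with proportional information, and configurations with all $\theta_j\leq0$, for which $\FWER(\bT)\to1$ as $m\to\infty$.
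\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:negative} of the supplementary material.\end{proof}

\section{Discussion}
For two subgroups and moderate non-negative thresholds, boundaries computed under the global null protect the FWER whatever the treatment effects. No change to the test is needed, so the stronger guarantee costs no power. For other two-subgroup designs, Proposition~\ref{prop} reduces the check to a one-dimensional maximisation. Our counterexamples use extreme designs. They limit what a general theorem can say, and do not show that inflation is typical.

All results concern the normal model with fixed information levels, which is also the setting of the earlier theorem. For statistics from a Cox model or a joint model with estimated information, that model is an approximation whose accuracy we have not studied. We have also not determined the smallest negative $\zeta$ for which $\max(r_1,r_2)\leq\alpha_G$ in every design.

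\appendix
\section*{Supplementary material}

\section{Two inequalities for the normal distribution}
We use two standard facts. First, a non-decreasing function with values in $[0,1]$ is, almost everywhere, a mixture of indicators $\mathbf{1}\{x>\tau\}$ with $\tau\in[-\infty,\infty]$. Second, the identity of \citet{plackett1954} states that
\begin{equation}
\label{eq:plackett}
\frac{\partial\Psi(x,y;\rho)}{\partial\rho}=\frac{1}{2\pi\sqrt{1-\rho^2}}\exp\Big\{-\frac{y^2}{2}-\frac{(x-\rho y)^2}{2(1-\rho^2)}\Big\}.
\end{equation}
In particular, $\Psi$ increases with $\rho$.

\begin{lemma}
\label{lem:shift}
Let $f:\mathbb{R}\to[0,1]$ be non-decreasing, $\mu\geq0$, $s=\zeta-\mu$ and $\epsilon\sim N(0,1)$. Then
\[
\E[f(\epsilon);\,s<\epsilon\leq\zeta]\leq q\,\E f(\epsilon)-\Phi(s)\,\E f(\epsilon-\mu).
\]
\end{lemma}
\begin{proof}
By linearity we may take $f(x)=\mathbf{1}\{x>\tau\}$. The right side minus the left side equals
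\[
\begin{cases}
q\Pb(\tau)-\Phi(s)\Pb(\tau+\mu)&\text{if }\tau\geq\zeta,\\
\Phi(\tau)\Pb(\zeta)-\Phi(s)\Pb(\tau+\mu)&\text{if }s\leq\tau<\zeta,\\
\Phi(s)\Phi(\tau+\mu)-\Phi(s+\mu)\Phi(\tau)&\text{if }\tau<s.
\end{cases}
\]
The first two expressions are non-negative by comparing factors. The third is non-negative because $\Phi$ is log-concave, so that $\Phi(x+\mu)/\Phi(x)$ is non-increasing.
\end{proof}

Let $G(z)=\Pb(z)-2\Psi(z,z;1/\sqrt2)$. Then $G(-\infty)=-1$, $G(\infty)=0$ and
\[
G'(z)=\phi(z)\{4\Pb((\sqrt2-1)z)-1\}.
\]
So $G$ first increases and then decreases. It has a unique zero $z_*$, and $G(z)\leq0$ exactly when $z\leq z_*$. Evaluation gives $G(1.15)<0<G(1.17)$. The proofs use only that $0<z_*<\sqrt2$.

\begin{lemma}
\label{lem:angle}
If $a\leq z_*$, $u\geq a$ and $0\leq\omega\leq\pi/2$, then
\[
\Pb(u)\leq\Psi(u,u;\cos\omega)+\Psi(a,u;\sin\omega).
\]
\end{lemma}
\begin{proof}
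Let $D(\omega)$ be the left side minus the right side. It increases with $a$, so we may take $a=\min(u,z_*)$. We have $D(0)=-\Pb(a)\Pb(u)$ and $D(\pi/2)=-\Pb(u)^2$. By Equation~\eqref{eq:plackett},
\[
2\pi e^{u^2/2}D'(\omega)=e^{-B^2/2}-e^{-A^2/2},\qquad
A=\frac{a-u\sin\omega}{\cos\omega},\quad B=u\tan\frac{\omega}{2}.
\]
If $u\leq z_*$, then $a=u$ and $A=u\tan(\pi/4-\omega/2)$. Hence $D$ is largest at $\pi/4$, where it equals $G(u)\leq0$.

Now let $u>z_*=a$ and put $\omega_1=\arcsin(z_*/u)$. On $(\omega_1,\pi/2)$,
\[
|A|-B=\frac{u\tan(\omega/2)-z_*}{\cos\omega},
\]
which changes sign once, from negative to positive. The maximum of $D$ over $[\omega_1,\pi/2]$ is therefore at an endpoint, and it remains to treat $\omega\leq\omega_1$.

For these $\omega$, bound $D(\omega)-D(0)$ by the integral of the positive part of $D'$ over $[0,\omega_1]$, and substitute $\sin\omega=z_*y/u$ in the integral. This gives
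\[
2\pi ue^{u^2/2}D(\omega)\leq H(u):=-2\pi\Pb(z_*)\,ue^{u^2/2}\Pb(u)+z_*\int_0^1\big(e^{-B^2/2}-e^{-A^2/2}\big)_+\frac{dy}{C},
\]
where
\[
C=\sqrt{1-z_*^2y^2/u^2},\qquad A=\frac{z_*(1-y)}{C},\qquad B=\frac{z_*y}{1+C}.
\]
We claim that $H$ is non-increasing on $[z_*,\infty)$. The function $ue^{u^2/2}\Pb(u)$ is increasing, by the Mills ratio bound $\Pb(u)>u\phi(u)/(1+u^2)$. For fixed $y$, the quantity $C$ increases with $u$, and $C\geq1-y$ gives $A\leq z_*<\sqrt2$. Wherever $A>B$,
\[
\frac{\partial}{\partial C}\big(e^{-B^2/2}-e^{-A^2/2}\big)=\frac{B^2e^{-B^2/2}}{1+C}-\frac{A^2e^{-A^2/2}}{C}<0,
\]
because $x^2e^{-x^2/2}$ increases on $[0,\sqrt2]$. The integrand is thus non-increasing in $u$, which proves the claim.

At $u=z_*$, the derivative $D'$ is positive exactly on $[0,\pi/4)$, so $H(z_*)=2\pi z_*e^{z_*^2/2}G(z_*)=0$. Hence $H(u)\leq0$.
\end{proof}

\section{Reduction to effects which cancel}
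\label{sec:reduction}
Define
\[
\tilde c(x)=\E\,c_F(v_1\epsilon_1+v_2x),\qquad
Q_w(t)=\int_t^\infty c_w(x)\phi(x)\,dx,\qquad
\tilde Q(t)=\int_t^\infty\tilde c(x)\phi(x)\,dx,
\]
so that $r_j=Q_j(\zeta)$ for $j=1,2$. We prove Proposition~\ref{prop} together with the following bound. If $v_1\leq v_2$, $\theta_1>0$ and $\theta_F=0$, then
\begin{equation}
\label{eq:key}
\FWER(\bT)\leq\alpha_G+q\sup_{t\geq\zeta}\{\tilde Q(t)-Q_2(t)-r_1\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop} and Equation~\eqref{eq:key}]
No hypothesis is true if both effects are positive. Up to interchanging the subgroups, three cases remain. We impose no order on $v_1,v_2$ for now.

\emph{Case 1: $\theta_1\leq0$ and $\theta_2\leq0$.}
Put $u_j=\Pb(\zeta-\mu_j)/p\in(0,1]$. Given $X_j>\zeta$, the variable $X_j$ is stochastically no larger than under $\mu_j=0$, by the monotone likelihood ratio property. Independence and the monotonicity of $c_w$ give
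\[
\FWER(\bT)\leq u_1(1-pu_2)r_1+u_2(1-pu_1)r_2+u_1u_2r_F.
\]
The right side is affine in each $u_j$, and its values at the corners of $[0,1]^2$ are $0$, $r_1$, $r_2$ and $\alpha_G$. So $\FWER(\bT)\leq\max\{\alpha_G,r_1,r_2\}$. The value $\alpha_G$ is attained at $H_G$, and $r_j$ is approached when $\theta_j=0$ and the other effect tends to $-\infty$.

\emph{Case 2: $\theta_1>0\geq\theta_2$ and $\theta_F>0$.}
This is the case treated by \citet{burdon2023}. Only $H_{0,2}$ is true, and $\FWER(\bT)\leq\Phi(\zeta-\mu_1)r_2\leq\alpha_G$.

\emph{Case 3: $\theta_1>0$ and $\theta_F\leq0$.}
The true hypotheses are $H_{0,2}$ and $H_{0,F}$. The probability of rejecting each is non-decreasing in $\theta_2$, so we may raise $\theta_2$ until $\theta_F=0$. Write $(\mu_1,\mu_2)=(\mu,-\nu)$, where $\mu,\nu>0$ and $v_1\mu=v_2\nu$. Put $s=\zeta-\mu$ and $Z=v_1\epsilon_1+v_2\epsilon_2$. Taking $X_j=\mu_j+\epsilon_j$, we have $Z_F^{(1)}=Z$ and
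\begin{equation}
\label{eq:split}
\FWER(\bT)\leq\Phi(s)\int_\zeta^\infty c_2(x)\phi(x+\nu)\,dx+r_F+\Gamma-\Lambda,
\end{equation}
where
\[
\Gamma=\E[c_F(Z);\,s<\epsilon_1\leq\zeta,\ \epsilon_2>\zeta+\nu],\qquad
\Lambda=\E[c_F(Z);\,\epsilon_1>\zeta,\ \zeta<\epsilon_2\leq\zeta+\nu].
\]
The first term in Equation~\eqref{eq:split} is at most $qr_2$.

Suppose first that $v_1\geq v_2$, so that $\nu\geq\mu$. The area-preserving map $(x_1,x_2)\mapsto(x_2-\mu,x_1+\mu)$ sends the region defining $\Gamma$ into the region defining $\Lambda$. On the former region, $\xi=x_2-x_1-\mu$ is positive. The map adds $(v_1-v_2)\xi\geq0$ to $v_1x_1+v_2x_2$, and it multiplies the normal density by $e^{\mu\xi}\geq1$. Hence $\Gamma\leq\Lambda$ and $\FWER(\bT)\leq qr_2+r_F\leq\alpha_G$. Thus Case~3 can exceed $\alpha_G$ only when the positive effect is in the subgroup of smaller weight. This proves Proposition~\ref{prop}.

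Now suppose that $v_1\leq v_2$, so that $\nu\leq\mu$. Apply Lemma~\ref{lem:shift} to
\[
f(x)=\E[c_F(v_1x+v_2\epsilon_2);\,\epsilon_2>\zeta+\nu].
\]
We have $\E f(\epsilon_1)\leq\tilde Q(\zeta)$. Since $v_1\mu=v_2\nu$, we also have $\E f(\epsilon_1-\mu)=\int_\zeta^\infty\tilde c(x)\phi(x+\nu)\,dx$. Therefore
\[
\Gamma\leq\int_\zeta^\infty\tilde c(x)\kappa(x)\phi(x)\,dx,\qquad
\kappa(x)=q-\Phi(s)e^{-\nu x-\nu^2/2}.
\]
The first term in Equation~\eqref{eq:split} equals $qr_2-\int_\zeta^\infty c_2\kappa\phi$. Dropping $\Lambda$, we obtain
\[
\FWER(\bT)\leq\alpha_G-qr_1+\int_\zeta^\infty\{\tilde c(x)-c_2(x)\}\kappa(x)\phi(x)\,dx.
\]
The function $\kappa$ increases to $q$, and we claim that $\kappa(\zeta)\geq0$. This is clear for $\zeta\geq0$. For $\zeta<0$, use
\[
\Phi(s)=\int_{-\infty}^\zeta e^{\mu x-\mu^2/2}\phi(x)\,dx\leq qe^{\mu\zeta}\leq qe^{\nu\zeta}.
\]
So on $(\zeta,\infty)$, the function $\kappa/q$ is a probability mixture of indicators $\mathbf{1}\{x>t\}$ with $t\geq\zeta$. Equation~\eqref{eq:key} follows.
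\end{proof}

\section{Proof of strong control of the FWER}
\label{sec:positive}
Assume Condition~\ref{cond}, label the subgroups so that $v_1\leq v_2$, and put $a=\max(\zeta,a_1)$. Let $h(y)$ be the probability of rejection, when $\theta_w=0$, for a trial which reaches analysis~2 with $Z_w^{(2)}=y$. This function is non-decreasing, and it does not depend on $w$ by Condition~\ref{cond}. For a standard normal pair $(X,Y)$ with correlation $\rho$, define
\[
L(t;\rho)=\E[h(Y);\,X>t].
\]
It is non-decreasing in $\rho$ by Equation~\eqref{eq:plackett}. Writing $t\vee b_1=\max(t,b_1)$, we have
\begin{equation}
\label{eq:Q}
Q_w(t)=\Pb(t\vee b_1)+L(t;\rho_w)-L(t\vee b_1;\rho_w)\qquad(t\geq a_1).
\end{equation}
Consequently, for $t\geq a_1$,
\begin{equation}
\label{eq:sandwich}
\max\{\Pb(t\vee b_1),\,L(t;\rho_w)\}\leq Q_w(t)\leq\Pb(t\vee b_1)+L(t;\rho_w).
\end{equation}
Also $Q_w$ is constant on $[\zeta,a]$, because $c_w$ vanishes below $a_1$.

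\begin{lemma}
\label{lem:single}
If $\zeta\geq0$, then $\max(r_1,r_2)\leq\alpha_G$.
\end{lemma}
\begin{proof}
Let $Z=v_1\epsilon_1+v_2\epsilon_2$ and $V=v_2\epsilon_1-v_1\epsilon_2$. These are independent, with $\epsilon_1=v_1Z+v_2V$ and $\epsilon_2=v_2Z-v_1V$. Hence
\[
\chi(z)=\PP(\epsilon_1>\zeta,\ \epsilon_2>\zeta\mid Z=z)
\]
is non-decreasing. It vanishes for $z\leq\zeta$, since $(v_1+v_2)\zeta\geq\zeta$. It follows that $\E[\chi(Z)\mid Z>\zeta]=p^2/p=p$. Two non-decreasing functions of one random variable have non-negative covariance. Applying this conditionally on $Z>\zeta$ gives
\begin{equation}
\label{eq:assoc}
r_F=\E[c_F(Z)\chi(Z);\,Z>\zeta]\geq p\,Q_F(\zeta).
\end{equation}
By Equation~\eqref{eq:sandwich} and $\rho_1\leq\rho_F$,
\[
r_1\leq\Pb(a\vee b_1)+L(a;\rho_F)\leq r_2+Q_F(\zeta).
\]
Since $p\leq q$, we get $pr_1\leq qr_2+r_F$, which is the inequality $r_1\leq\alpha_G$. The argument for $r_2$ is the same.
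\end{proof}

By Proposition~\ref{prop}, Equation~\eqref{eq:key} and Lemma~\ref{lem:single}, the positive statements of Theorems~\ref{thm:main} and~\ref{thm:prop} follow once we show that
\begin{equation}
\label{eq:target}
\tilde Q(t)\leq Q_2(t)+r_1\qquad\text{for all }t\geq\zeta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Among events of probability $\Pb(t)$, the event $\{Z>t\}$ maximises the integral of $c_F(Z)$. Hence $\tilde Q(t)\leq Q_F(t)$, and it suffices to prove $Q_F(t)-Q_2(t)\leq r_1$ for $t\geq a$.

Write $\rho_2=\rho_F\cos\omega$ with $\omega\in[0,\pi/2]$. Condition~\ref{cond} gives $\rho_1\geq\rho_F\sin\omega$. By Equations~\eqref{eq:Q} and~\eqref{eq:sandwich} and the monotonicity of $L$ in $\rho$,
\[
Q_F(t)-Q_2(t)\leq L(t;\rho_F)-L(t;\rho_F\cos\omega),\qquad r_1\geq L(a;\rho_F\sin\omega).
\]
So it is enough to show that
\begin{equation}
\label{eq:L}
L(t;\rho_F)\leq L(t;\rho_F\cos\omega)+L(a;\rho_F\sin\omega).
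\end{equation}
Let $g(z)=\E\,h\big(\rho_Fz+\sqrt{1-\rho_F^2}\,\epsilon_1\big)$, which is non-decreasing. For $0\leq\gamma\leq1$, we have $L(t;\gamma\rho_F)=\E[g(Y);X>t]$, where $(X,Y)$ now has correlation $\gamma$. Equation~\eqref{eq:L} is linear in $g$, so we may take $g(z)=\mathbf{1}\{z>\tau\}$ with $\tau<\infty$. With $u=t\vee\tau\geq a$, its left side is $\Pb(u)$ and its right side is
\[
\Psi(t,\tau;\cos\omega)+\Psi(a,\tau;\sin\omega)\geq\Psi(u,u;\cos\omega)+\Psi(a,u;\sin\omega).
\]
Since $a\leq z_*$, Lemma~\ref{lem:angle} completes the proof.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:prop}]
Let $t\geq\zeta\geq a_1$. We show that $\tilde Q(t)\leq Q_2(t)$, which implies Equation~\eqref{eq:target}. If $t\geq b_1$, then $Q_2(t)=\Pb(t)$ and the claim is immediate.

Otherwise, let $Y=\rho_FZ+\sqrt{1-\rho_F^2}\,\epsilon_3$, with $\epsilon_3$ a further independent standard normal variable. Then
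\[
c_F(Z)\leq\E\big[h(Y)+\{1-h(Y)\}\mathbf{1}\{Z>b_1\}\mid\epsilon_1,\epsilon_2\big].
\]
The correlation of $\epsilon_2$ and $Y$ is $v_2\rho_F$, and $v_2\rho_F\leq\rho_2\leq\rho_F$. Integrate over $\{\epsilon_2>t\}$, dropping this restriction in the second term. We obtain
\[
\tilde Q(t)\leq L(t;v_2\rho_F)+\Pb(b_1)-L(b_1;\rho_F)
\leq L(t;\rho_2)+\Pb(b_1)-L(b_1;\rho_2)=Q_2(t).\qedhere
\]
\end{proof}

\section{Designs without strong control}
\label{sec:negative}
Unless stated otherwise, we take $K=2$, $b_1=\infty$ and $a_2=b_2=b$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $b=a=\max(\zeta,a_1)>z_*$. Give the subgroups equal first-stage information and equal numbers of events, so that $\rho_1=\rho_2=\rho_F/\sqrt2$. Let $\lambda\to0$ and $\rho_F\to1$. Then $v_1\to0$ and $c_F(x)\to\mathbf{1}\{x>a\}$ for $x\neq a$. With $r=\Psi(a,a;1/\sqrt2)$,
\[
r_1,r_2\to r,\qquad\alpha_G\to2qr+p\Pb(a).
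\]
Take $\mu_1=M>0$ and $\mu_2=-v_1M/v_2$, so that $\theta_F=0$. The probability of rejecting $H_{0,F}$ tends to $\Pb(\zeta-M)\Pb(a)$. Since $G(a)>0$, we have $\Pb(a)>2r$. Thus $\Pb(a)$ exceeds both $r$ and $2qr+p\Pb(a)$, and the result follows by fixing a large $M$.
\end{proof}

Restricting attention to small levels does not improve $z_*$ if three analyses are allowed. In the construction above, take $K=3$, $a_2=a$, $b_2=\infty$ and $d^{(2)}/d^{(3)}\to0$. Each limiting probability is then multiplied by $\Pb(b_3)$, which can be any number in $(0,1)$.

To see that $r_1$ is needed in Equation~\eqref{eq:exact}, take $a_1=-\infty$, finite $b_1$ and $\rho_1<\rho_F$. As $\zeta\to-\infty$, the difference $r_1-\alpha_G$ tends to $\Psi(b_1,b;\rho_F)-\Psi(b_1,b;\rho_1)>0$.

Two of the remaining proofs use the following fact. If $(X,Y)$ is a standard normal pair with fixed correlation $\gamma$, then conditionally on $Y>b$, we have $X/b\to\gamma$ in probability as $b\to\infty$. Indeed, $Y/b\to1$ under this conditioning and $X-\gamma Y$ is independent of $Y$.

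\begin{proof}[Proof of the last part of Theorem~\ref{thm:prop}]
Fix $\rho_F=\rho\in(0,1)$, $(v_1,v_2)=(0.6,0.8)$ and $\rho_j=v_j\rho$. Put $\zeta=0.65\rho b$ and $a_1=0.9\rho b$, and let $b\to\infty$.

Under $H_G$, given $Z_j^{(2)}>b$ we have $X_j/(\rho b)\to v_j<0.9$. Given $Z_F^{(2)}>b$ we have $X_1/(\rho b)\to0.6<0.65$. So $r_1$, $r_2$ and $r_F$ are all $o(\Pb(b))$, and hence so is $\alpha_G$.

Now take $(\mu_1,\mu_2)=(0.1,-0.075)\rho b$, for which $\theta_F=0$. Given $Z_F^{(2)}>b$,
\[
(X_1,X_2,Z_F^{(1)})/(\rho b)\to(0.7,\,0.725,\,1).
\]
So with conditional probability tending to one, $F$ is selected and passes the futility boundary. Hence $\FWER(\bT)\geq(1-o(1))\Pb(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
(a) Choose the prevalences so that $(v_1,v_2,v_3)\propto(\eta,1,1)$, and let the ratios $d_j^{(1)}/d^{(2)}$ be $(1-3\eta,\eta,\eta)$. As $\eta\to0$, we have $\rho_S\to1$ if $1\in S$ and $\rho_S\to0$ otherwise. For independent standard normal variables, put
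\[
J=2q\Pb(b)+\PP\big(\epsilon_2>\zeta,\ \epsilon_3>\zeta,\ (\epsilon_2+\epsilon_3)/\sqrt2>b\big).
\]
Equation~\eqref{eq:assoc}, with $\mathbf{1}\{z>b\}$ in place of $c_F$, shows that $J\geq(2q+p)\Pb(b)$. Separating $S=\{1\}$, the sets not containing $1$, and the remaining sets, we find
\[
\alpha_G\to q^2\Pb(b)+q(1-q^2)\Pb(b)+pJ.
\]
Take $(\mu_1,\mu_2,\mu_3)=(M,-\eta M,-\eta M)$ with $M>0$. The hypotheses for $\{1,2\}$, $\{1,3\}$ and $\{1,2,3\}$ are true, and the means of their statistics tend to zero. Hence $\liminf\FWER(\bT)\geq\Pb(\zeta-M)J$. Finally,
\[
J-\lim\alpha_G\geq q\Pb(b)\{2q+p-q-(1-q^2)\}=q^3\Pb(b)>0,
\]
so a large fixed $M$ gives the result.

(b) Take prevalences $(1/9,1/9,7/9)$, $v_j^2=\lambda_j$ and $\rho_S^2=\rho^2\sum_{j\in S}\lambda_j$, with $\rho\in(0,1)$ fixed. The correlation of $X_j$ and $Z_S^{(2)}$ is $\rho v_j$ for $j\in S$, and zero otherwise. Put $\zeta=\rho b/2$ and let $b\to\infty$. Since $v_1=v_2=1/3<1/2$, each set containing $1$ or $2$ contributes $o(\Pb(b))$ under $H_G$. So $\alpha_G\leq(1+o(1))\Pb(b)$.

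Take $(\mu_1,\mu_2,\mu_3)=(1,1,-1/\sqrt7)\rho b/3$. Then $\theta_{\{1,3\}}=\theta_{\{2,3\}}=0$ and $\theta_F>0$. Given $Z_{\{1,3\}}^{(2)}>b$,
\[
(X_1,X_2,X_3)/(\rho b)\to(2/3,\,1/3,\,2/\sqrt7),
\]
so $\{1,3\}$ is selected with conditional probability tending to one. The same holds for $\{2,3\}$. The two rejections are disjoint events, so $\FWER(\bT)\geq(2-o(1))\Pb(b)$.

(c) Here $b_1$ is determined by $\alpha^{(1)}$. Fix $\ell$ with $q^\ell<\alpha^{(1)}$. Take $\ell$ large subgroups of weight $1$ and $n$ small subgroups of weight $n^{-2}$. If some large subgroup is retained, then
\[
Z_S^{(1)}\leq\sum_{j\leq\ell}|X_j|+n^{-2}\sum_{j>\ell}|X_j|.
\]
Under $H_G$, the right side has mean at most $\ell+1$, and the probability that no large subgroup is retained is $q^\ell$. Markov's inequality gives $b_1\leq(\ell+1)/(\alpha^{(1)}-q^\ell)$, uniformly in $n$.

Now put $\mu_j=-n$ in the large subgroups and $\mu_j=0$ in the small ones. Every hypothesis is true, and with probability tending to one no large subgroup is retained. By the law of large numbers, $Z_S^{(1)}/\sqrt n\to\phi(\zeta)/\sqrt p>0$ in probability. The trial therefore rejects at the first analysis with probability tending to one.
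\end{proof}

\end{document}
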